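# The Complexity of Approximating Linear Discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the linear discrepancy of a matrix $A$, which is the value of a game between two players. The leader chooses a fractional vector $w$. The follower then replaces it by a binary vector $x$ and pays the error $\|A(w-x)\|$.

Manurangsi proved that this value is $\Pi_2^p$-hard to approximate within any factor below $9/8$, and asked whether the hardness extends to all constants. For the closely related covering radius of a lattice, an Arthur–Merlin protocol is a barrier at factor $2$. Whether linear discrepancy has such a protocol was left open by Manurangsi and again by Bennett and Ly.

We settle both questions. Approximating linear discrepancy is $\Pi_2^p$-complete within every constant factor, and even within $2^{(\log N)^{1-\varepsilon}}$ for matrices of size $N$. The hardness holds in all $\ell_p$ norms simultaneously. Hence no such protocol exists unless the polynomial hierarchy collapses. In outline, the proof resembles the strategy that Grüne, Henke, Rotenberg, and Wulf used for Stackelberg pricing games.

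## 1 Introduction

The *linear discrepancy* of a matrix $A$ with $n$ columns, in the $\ell_p$ norm, is

$$\operatorname{lindisc}_p(A)=\max_{w\in[0,1]^n}\ \min_{x\in\{0,1\}^n}\|A(w-x)\|_p .$$

The classical case $p=\infty$ was introduced by Lovász, Spencer, and Vesztergombi [13]. It measures the unavoidable error in rounding fractional solutions, and it plays a role in approximation algorithms, for instance for bin packing [11].

The approximability of the neighboring notions is fairly well understood. For ordinary discrepancy, it is NP-hard to distinguish $0$ from $\Omega(\sqrt n)$ (Charikar et al. [5]). Hereditary discrepancy can be approximated within a polylogarithmic factor (Matoušek et al. [15]).

For linear discrepancy, Li and Nikolov [12] proved NP-hardness and containment in $\Pi_2^p$, and gave an $O(2^n)$-approximation. Manurangsi [14] proved $\Pi_2^p$-hardness within $9/8-\varepsilon$. Bennett and Ly [2] extended this to a more restrictive promise problem. They also proved NP-hardness for finite $p>p_0\approx 35.31$, with factors below $9/8$.

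**Example.** Let $A=(T,T+1,\dots,2T)$ be a single row with sum $H$. Its subset sums are $0$, $H$, and all integers from $T$ to $H-T$, so its linear discrepancy is $T/2$. However, for large $T$, almost every $w$ can be rounded with error at most $1/2$. The leader's good moves lie near corners of the cube, where the follower can change each coordinate in essentially one direction only.

**The polynomial hierarchy.** If the follower may choose any $x\in\mathbb Z^n$, one obtains the covering radius of a lattice. Haviv and Regev [10] proved that it is $\Pi_2^p$-hard to approximate within $3/2-\varepsilon$ for $p=\infty$. Vallentin [18] recently proved $\Pi_2^p$-completeness of the exact Euclidean problem.

On the other hand, Guruswami, Micciancio, and Regev [9] showed that approximating the covering radius within factor $2$ is in AM. The reason is that a random leader achieves half the optimum with probability at least $1/2$. So $\Pi_2^p$-hardness ends at factor $2$, unless the hierarchy collapses.

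The example shows that this particular protocol fails for linear discrepancy. Manurangsi [14] posed the problem of proving NP-hardness or $\Pi_2^p$-hardness for all constant factors, and pointed out that no barrier was known. Bennett and Ly [2] restated the question whether an AM protocol exists.

**Our contribution.** We prove that, for every $\varepsilon\in(0,1)$, it is $\Pi_2^p$-hard to distinguish

$$\operatorname{lindisc}_1(A)\le r\qquad\text{from}\qquad \operatorname{lindisc}_\infty(A)>2^{(\log N)^{1-\varepsilon}}\,r .$$

The reduction is deterministic, runs in polynomial time, and produces integer matrices with polynomially bounded entries. The result covers every $p\in[1,\infty]$. Unless the hierarchy collapses, it excludes AM protocols for this factor, as well as polynomial-time algorithms with access to an integer programming solver.

Our proof has parallels with two ideas in the work of Grüne, Henke, Rotenberg, and Wulf [8] on Stackelberg pricing.

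The first idea, which they develop from Böhnlein, Schaudt, and Schauer [3], is to control a continuous leader by *outside options*. Whenever the leader's move fails to encode a truth assignment, the follower has an easy way out. The second idea is to use an existing NP-hardness reduction as a black box and lift it to the second level, with large weights keeping the follower on the intended solutions.

Their framework concerns exact optimization, so we do not use its theorems. Our task is to build outside options that are cheap when the leader deviates, and more expensive by a polynomial factor when the leader does not. Reading a truth value from the side of $1/2$ on which the leader plays also appears in [14].

**Outline.** Section 3 recalls the NP-hardness result that we lift. Section 4 defines two intermediate games and shows containment in $\Pi_2^p$. In Section 5, we obtain a $\Pi_2^p$-hard game with a Boolean leader. In Section 6, we turn it into a game in which the leader only chooses the directions in which the follower may move. Section 7 realizes that game by a matrix and proves the main theorem, Theorem 5.

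## 2 Preliminaries

Logarithms are binary. Truth values are written as $+1$ (true) and $-1$ (false). Deciding $\forall Y_1\exists Y_2\,\varphi(Y_1,Y_2)$ for a CNF formula $\varphi$ is $\Pi_2^p$-complete [16]. Hardness refers to deterministic polynomial-time many-one reductions. For gap problems, complexity classes are understood as classes of promise problems.

The *size* $N$ of a nonzero integer matrix is the product of its number of rows, its number of columns, and its largest absolute entry. For all $p\in[1,\infty]$, we have

$$\operatorname{lindisc}_\infty(A)\le \operatorname{lindisc}_p(A)\le \operatorname{lindisc}_1(A). \tag{1}$$

Let $G$ be a finite list of vectors, possibly with repetitions. A *fractional sum* of $G$ is a linear combination with coefficients in $[0,1]$. A *subset sum* is one with coefficients in $\{0,1\}$.

## 3 The Min-Union Problem

An instance $J$ of Min-Union consists of a set $V$ of *elements*, a set $O$ of *options* partitioned into nonempty *groups* $O_1,\dots,O_g$, and a set $V_o\subseteq V$ for each option $o$. Its optimum is

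$$\operatorname{opt}(J)=\min\{|V_{o_1}\cup\dots\cup V_{o_g}| : o_k\in O_k \text{ for all } k\}.$$

This is the minimum monotone satisfying assignment problem of Alekhnovich et al. [1] for the depth-three formula $\bigwedge_k\bigvee_{o\in O_k}\bigwedge_{v\in V_o}v$, usually denoted $\mathrm{MMSA}_3$.

**Definition 1.** Min-Union is *hard with gap* $\gamma(n)$ if a polynomial-time algorithm maps every CNF formula of sufficiently large length $n$ to an instance $J$ and an integer $t\ge1$ such that:

- if the formula is satisfiable, then $\operatorname{opt}(J)\le t$;
- otherwise, $\operatorname{opt}(J)>\gamma(n)\,t$.

The only inapproximability result we need is the following, which rests on the PCP of Dinur et al. [6].

**Theorem 1 (Dinur and Safra [7]).** *For every $\varepsilon\in(0,1)$, Min-Union is hard with gap $2^{(\log n)^{1-\varepsilon}}$.*

## 4 Problem Definition

The input of $\gamma$-LinDisc$_p$ is an integer matrix $A$ of size $N$ and a rational number $r>0$. It is a yes-instance if $\operatorname{lindisc}_p(A)\le r$, and a no-instance if $\operatorname{lindisc}_p(A)>\gamma(N)\,r$.

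In our first intermediate game, the leader fills in a Min-Union instance and the follower solves it.

**Definition 2 (Template).** A *template* $\mathcal T$ consists of elements $V$, options $O=O_1\cup\dots\cup O_g$ partitioned into nonempty groups, an integer $t\ge1$ given in unary, and Boolean variables $Y$. Each pair $(o,v)\in O\times V$ has a *label*, which is a literal over $Y$ or a constant.

An assignment $\alpha$ of $Y$ defines a Min-Union instance $J_\alpha$. Its set $V_o(\alpha)$ consists of those $v$ for which the label of $(o,v)$ is true. We put

$$\operatorname{val}(\mathcal T)=\max_\alpha\ \operatorname{opt}(J_\alpha)/t .$$

In the second game, the leader orients vectors and the follower tries to make them cancel.

**Definition 3 (Sign game).** A *sign game* consists of rational vectors $(u_i)_{i\in I}$ and a partition of $I$ into nonempty *blocks*. The leader chooses $s\in\{\pm1\}^I$. A response $z\in\mathbb R_{\ge0}^I$ is *valid* if every block contains an index $i$ with $z_i\ge1$. The *outcome* is the vector $\sum_{i\in I}s_iz_iu_i$.

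For $p=\infty$, containment in $\Pi_2^p$ holds for all $\gamma\ge1$ by [12]. For the other norms, the halving argument of [13] suffices for our purposes.

**Theorem 2.** *Let $p\ge1$ be rational or $\infty$, and let $\gamma\ge3$. Then $\gamma$-LinDisc$_p$ is in $\Pi_2^p$.*

*Proof.* Let $L=\operatorname{lindisc}_p(A)$, and let $L'$ be the value when $w$ is restricted to $\{0,\frac12,1\}^n$. Write any $w\in[0,1]^n$ as $(a+w')/2$ with $a\in\{0,1\}^n$ and $w'\in[0,1]^n$. Choose a binary $x'$ with $\|A(w'-x')\|_p\le L$.

Replacing $w$ by the half-integral vector $(a+x')/2$ causes an error of at most $L/2$. Hence $L\le L/2+L'$, so $L'\le L\le2L'$.

It therefore suffices to distinguish $L'\le r$ from $L'>3r/2$. We quantify universally over half-integral $w$ and existentially over binary $x$, and approximate the norm to within $r/10$. ∎

## 5 Templates Are $\Pi_2^p$-hard

We first sketch the idea. The leader has to write down an assignment of the universal variables, together with the whole computation of the reduction of Definition 1 on the remaining formula. The output of this computation is the instance that the follower faces. A single mistake in the computation opens an outside option of cost zero.

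**Lemma 1.** *Let $\mathcal T$ be a template, $\psi$ a CNF formula over its variables, and $\gamma\ge1$ an integer. In time polynomial in $|\mathcal T|$, $|\psi|$, and $\gamma$, one can construct a template $\mathcal T'$ such that:*

1. *If $\operatorname{opt}(J_\alpha)\le t$ for all $\alpha$ satisfying $\psi$, then $\operatorname{val}(\mathcal T')\le1$.*
2. *If $\operatorname{opt}(J_\alpha)>2\gamma t$ for some $\alpha$ satisfying $\psi$, then $\operatorname{val}(\mathcal T')>2\gamma$.*

*Proof.* Keep $Y$ and $t$. For each literal $\ell$ in $\psi$, add a set $E_\ell$ of $2\gamma t+1$ new elements. For each clause $C$, add one new option to every group. This option has label $\ell$ on the elements of $E_\ell$, for every $\ell\in C$. All other new labels are false.

If $\alpha$ violates $C$, then the options for $C$ have empty sets, and the new optimum is $0$. If $\alpha$ satisfies $\psi$, then every new option contains more than $2\gamma t$ elements, while the old options are unchanged. Both statements follow. ∎

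**Theorem 3.** *Let $\gamma(n)$ be a positive integer function that is polynomially bounded and computable in time polynomial in $n$. Suppose that Min-Union is hard with gap $4\gamma(n)$. Then a CNF formula $\varphi(Y_1,Y_2)$ of sufficiently large length $n$ can be mapped in polynomial time to a template whose value is at most $1$ if $\forall Y_1\exists Y_2\,\varphi$ is true, and greater than $2\gamma(n)$ otherwise.*

*Proof.* Write $\gamma=\gamma(n)$. For an assignment $a$ of $Y_1$, pad $\varphi(a,Y_2)$ to length $n$ and apply the assumed reduction. Call the result $(J^a,t^a)$.

Let $P$ be a polynomial bound, independent of $a$, on the numbers of elements and options. We may assume $t^a\le P$, since replacing $t^a$ by $\min\{t^a,P\}$ preserves both guarantees.

We now give all these instances the same threshold and shape. Replace every element by $\lfloor P/t^a\rfloor\ge P/(2t^a)$ copies. The optimum is then at most $P$ if $\varphi(a,Y_2)$ is satisfiable, and greater than $2\gamma P$ otherwise. Next, duplicate options and groups and add unused elements, until there are exactly $P$ groups of $P$ options each and $P^2$ elements. This does not change the optimum.

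The incidence matrix of the resulting instance has fixed dimensions and is computable from $a$ in polynomial time. We can therefore construct a polynomial-size circuit that computes it. The standard encoding of this circuit [17] is a CNF formula $\psi$ over variables $Y\supseteq Y_1$. Every $a$ extends to exactly one satisfying assignment of $\psi$, and in this assignment the output variables hold the incidence matrix.

Let $\mathcal T$ be the template with $t=P$ whose labels are these output variables. Lemma 1, applied to $\mathcal T$ and $\psi$, gives the claim. ∎

## 6 From Templates to Sign Games

Each variable of the template will own several vectors, and their common sign will be its truth value. The difficulty is that the leader chooses all signs independently.

We therefore join any two vectors with the same owner by a finely subdivided chain of very long vectors. If the two ends receive different signs, the sign changes somewhere along the chain. The two neighbors at that place almost cancel, which gives the follower an outside option. If all signs agree, the chain vectors are too long to be useful.

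**Theorem 4.** *Given a template $\mathcal T$ and an integer $\gamma\ge1$, one can construct a sign game and a positive integer $X$ such that:*

1. *If $\operatorname{val}(\mathcal T)\le1$, then every $s$ has a valid response $z\in[0,X]^I$ whose outcome has $\ell_1$ norm at most $2$.*
2. *If $\operatorname{val}(\mathcal T)>2\gamma$, then for some $s$, the outcome of every valid response has $\ell_\infty$ norm greater than $\gamma$.*

*The running time, the number $X$, the entries of the vectors, and a common denominator of these entries are polynomially bounded in $|\mathcal T|$ and $\gamma$.*

*Proof.* Introduce a variable $y_0$ whose value is always $+1$. The label of $(o,v)$ can then be written as $\pi_{o,v}\,y_{o,v}$, with $\pi_{o,v}\in\{\pm1\}$ and $y_{o,v}\in Y\cup\{y_0\}$.

**Base vectors.** Let $B$ contain one index for each option and each element, and two indices $\mathrm{slack}(o,v)$ and $\mathrm{switch}(o,v)$ for each pair in $O\times V$. Put $\beta=|B|$. We work in the space with unit vectors $e_*$, $e_{o,v}$ for $(o,v)\in O\times V$, and $f_j$ for $j\in B$. Define

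$$
b_j=\frac{f_j}{\beta}+
\begin{cases}
-2\gamma\sum_{v\in V}e_{o,v} & \text{if } j=o\in O,\\[2pt]
2\gamma\sum_{o\in O}e_{o,v}+e_*/t & \text{if } j=v\in V,\\[2pt]
-2\gamma\, e_{o,v} & \text{if } j=\mathrm{slack}(o,v),\\[2pt]
-2\gamma\,\pi_{o,v}\,e_{o,v} & \text{if } j=\mathrm{switch}(o,v).
\end{cases}
$$

The *owner* of $\mathrm{switch}(o,v)$ is $y_{o,v}$. All other indices are owned by $y_0$. For an assignment $\alpha$ and $\zeta\in\mathbb R^B_{\ge0}$, put

$$F_\alpha(\zeta)=\sum_{j\in B}\alpha(\operatorname{owner}(j))\,\zeta_j\,b_j .$$

Its $f_j$-coordinate is $\pm\zeta_j/\beta$, and its $e_*$-coordinate is $\sum_{v}\zeta_v/t$. Its $e_{o,v}$-coordinate is

$$2\gamma\,\big(\zeta_v-\zeta_o-\zeta_{\mathrm{slack}(o,v)}\mp\zeta_{\mathrm{switch}(o,v)}\big), \tag{2}$$

where the last sign is a minus exactly if $v\in V_o(\alpha)$.

**Blocks and chains.** There are blocks $I_0,\dots,I_g$. For $k\ge1$, block $I_k$ contains the vectors $b_o$ with $o\in O_k$. Block $I_0$ contains all other base vectors and a zero vector. Let

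$$W=3\gamma\beta,\qquad X=(g+1)W,\qquad D=\Big\lceil X\max_{j,j'\in B}\|b_j-b_{j'}\|_1\Big\rceil .$$

For every pair $j\ne j'$ with the same owner, add to *each* block its own copy of the chain

$$c_h=W\Big(\big(1-\tfrac hD\big)b_j+\tfrac hD\,b_{j'}\Big),\qquad h=0,\dots,D .$$

This completes the construction. All quantities are polynomially bounded, and $t\beta D$ is a common denominator.

**Proof of statement 1.** Fix $s$. First suppose that $s_j\ne s_{j'}$ for two base vectors with the same owner. For each block, consider the sequence $b_j,c_0,\dots,c_D,b_{j'}$, using that block's copy of the chain. Two consecutive members have opposite signs.

If both are chain vectors, give each of them coefficient $1$. Their signed sum has $\ell_1$ norm

$$W\|b_j-b_{j'}\|_1/D\le1/(g+1).$$

Otherwise, give coefficient $1$ to the chain vector and $W$ to the base vector. Their signed sum is then zero. Adding these coefficients over all $g+1$ blocks gives a valid response in $[0,X]^I$. Its outcome has $\ell_1$ norm at most $1$.

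Now suppose that base vectors with the same owner always have the same sign. Negating $s$ does not affect the norm, so we may assume that $y_0$ has sign $+1$. The signs define an assignment $\alpha$, where variables that own nothing are set arbitrarily.

Choose one option per group such that the union of their sets in $J_\alpha$ has at most $t$ elements. Set $\zeta_o=1$ for these options and $\zeta_v=1$ for the elements of their union, and use $0$ for the other options and elements. For each pair $(o,v)$:

- If $\zeta_v=1$ and $\zeta_o=0$, set $\zeta_{\mathrm{slack}(o,v)}=1$.
- If $\zeta_v=0$ and $\zeta_o=1$, then $v\notin V_o(\alpha)$, and we set $\zeta_{\mathrm{switch}(o,v)}=1$.

All remaining entries of $\zeta$ are zero. Every coordinate (2) now vanishes. The $e_*$-coordinate is at most $1$, and the $f_j$-coordinates contribute at most $1$ in total. Together with coefficient $1$ on the zero vector, $\zeta$ is the required response.

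**Proof of statement 2.** Choose $\alpha$ with $\operatorname{opt}(J_\alpha)>2\gamma t$. Give each base vector the value of its owner as its sign. Give each chain vector the common sign of the two ends of its chain. The sign of the zero vector is arbitrary.

Suppose that a valid response $z$ has an outcome of $\ell_\infty$ norm at most $\gamma$. Expanding the chain vectors into base vectors writes this outcome as $F_\alpha(\zeta)$, with $\zeta_j\ge z_j\ge0$ for all $j\in B$. The $f_j$-coordinates give $\zeta_j\le\gamma\beta$.

If a chain vector between $j$ and $j'$ had coefficient at least $1$, then $\zeta_j+\zeta_{j'}\ge W>2\gamma\beta$, which is impossible. Since $z$ is valid, every group $O_k$ therefore contains an option $o_k$ with $\zeta_{o_k}\ge1$.

For $v\in V_{o_k}(\alpha)$, coordinate (2) is at least $-\gamma$, so $\zeta_v\ge\zeta_{o_k}-\frac12\ge\frac12$. The $e_*$-coordinate is thus at least

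$$\frac{1}{2t}\,\Big|\bigcup_{k=1}^g V_{o_k}(\alpha)\Big|\ \ge\ \frac{\operatorname{opt}(J_\alpha)}{2t}\ >\ \gamma ,$$

a contradiction. ∎

## 7 Proof of the Main Theorem

**Theorem 5.** *Let $\varepsilon\in(0,1)$ and $C\ge1$ be constants. Given an integer matrix $A$ of size $N$ with full column rank and a positive integer $r$, it is $\Pi_2^p$-hard to distinguish*

$$\operatorname{lindisc}_1(A)\le r\qquad\text{from}\qquad\operatorname{lindisc}_\infty(A)>C\cdot2^{(\log N)^{1-\varepsilon}}\,r .$$

We replace each vector of a sign game by a copy of a planar gadget. For $q=(q_1,q_2)$, we call $q_1$ its *width* and $q_2$ its *height*. A change in height will represent $s_iz_i$, and the width will enforce validity.

Near the bottom and the top of the gadget, the width can only change in coarse steps. After a sufficiently large change in height, it can be adjusted finely. The main work is to show that the follower can round from *every* fractional position of the gadget.

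**Lemma 2.** *Let $\Gamma\ge2$, $T$, and $\Xi$ be positive integers such that $2\Gamma$ divides $T$. In time polynomial in $T$ and $\Xi$, one can construct a list $G$ of vectors in $[0,2T]^2$, with a common denominator polynomial in $T$, such that:*

1. *Every subset sum of height less than $T$ has width in $\Gamma\mathbb Z$.*
2. *For every fractional sum $p$, there are signs $s,\sigma\in\{\pm1\}$ such that the following hold for all $\xi\in[0,\Xi]$.*

   *(a) For each $\tau\in\{\pm1\}$, some subset sum $q$ satisfies*
   $$|q_2-p_2-s\xi|\le\Gamma\quad\text{and}\quad-2\le\tau(q_1-p_1)\le\Gamma .$$

   *(b) If $\xi\ge2T$, then for each $\rho\in[0,T]$, some subset sum $q$ satisfies*
   $$|q_2-p_2-s\xi|\le\Gamma\quad\text{and}\quad|q_1-p_1-\sigma\rho|\le2 .$$

*Proof.* Put

$$H=\sum_{\kappa=T}^{2T}\kappa=\tfrac32T(T+1),\qquad K=2H,\qquad M=(K+2)H+2\Xi .$$

Then $\Gamma$ divides $H$, and $H\ge4T$. Let $a_0=1$, and let $a_j=1-(j-1)/K$ for $1\le j\le K+1$. The list $G$ consists of the following vectors, in this order:

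- a batch $G_0$ of $H/\Gamma$ copies of $(\Gamma,\Gamma)$;
- for $j=1,\dots,K+1$, a batch $G_j$ of the vectors $(a_j\kappa,\kappa)$ with $\kappa=T,\dots,2T$;
- $M$ *fillers* $(0,1)$.

Each batch has total height $H$. The ratio of width to height is at most $1$ and is nonincreasing along the list. A subset of height less than $T$ uses only $G_0$ and fillers, which proves statement 1.

For statement 2, observe that complementing all coefficients negates $q-p$. So if the statement holds for $p$, it holds for the complementary sum with both signs reversed. The total height of $G$ is $2(M-\Xi)$. We may therefore assume $p_2\le M-\Xi$, and we choose $s=+1$.

Call a subset of the batches *low* if its height is at most $p_2+\xi+\Gamma$. Since $p_2+\xi\le M$, we can add fillers to any low subset so that its height is within $\Gamma$ of $p_2+\xi$. Its width stays the same. It thus suffices to find low subsets of the required widths.

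**Claim 1.** *For $0\le j\le K$, every integer in $[2T,2H-2T]$ is the height of a subset of $G_j\cup G_{j+1}$.*

The sums of the $i$-element subsets of $\{T,\dots,2T\}$ form an interval of integers of length $i(T+1-i)$. Passing from $i$ to $i+1$ increases the left endpoint by $T+i$. For $1\le i\le T-1$, we have $T+i\le i(T+1-i)+1$, so no integer is skipped. Hence every batch other than $G_0$ realizes all integer heights in $[T,H-T]$.

For $j\ge1$, the claim follows by adding two such intervals. For $j=0$, we add the multiples of $\Gamma$ in $[0,H]$ to one such interval. Since $H-2T\ge\Gamma$, this gives all integers in $[T,2H-T]$.

**Claim 2.** *If $2T\le\lambda\le p_1$, then some low subset has width within $2$ of $\lambda$.*

Let $c(h)$ be the width of the initial segment of $G$ of total height $h$, where the last vector may be taken fractionally. The ratios are nonincreasing, so the greedy rule for fractional knapsack gives $p_1\le c(p_2)$.

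The function $c$ is continuous, satisfies $c(h)\le h$, and is constant for $h\ge(K+1)H$. The smallest $h$ with $c(h)=\lambda$ therefore satisfies

$$2T\le h\le\min\{p_2,(K+1)H\}.$$

Let $j=\lfloor(h-2T)/H\rfloor$ and $h'=\lfloor h-jH\rfloor$. Then $0\le j\le K$ and $2T\le h'<H+2T\le2H-2T$.

The initial segment consists of $G_0,\dots,G_{j-1}$ and a fractional part of $G_j\cup G_{j+1}$ of height $h-jH$. By Claim 1, we can replace this part by a subset of $G_j\cup G_{j+1}$ of height $h'$. The total height remains at most $p_2$, so the result is low.

The widths of the old and the new part both lie in $[a_{j+1}h',\,a_j(h'+1)]$. This interval has length at most $h'/K+1\le2$, which proves the claim.

**Proof of (a).** If $p_1\ge2T$, apply Claim 2 with $\lambda=p_1$. Otherwise, round $p_1$ to a multiple of $\Gamma$, upward if $\tau=+1$ and downward if $\tau=-1$. A subset of $G_0$ has this width. Its height is at most $p_1+\Gamma\le p_2+\Gamma$, so it is low.

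**Proof of (b).** Set $\sigma=-1$ if $p_1\ge T$, and $\sigma=+1$ otherwise. Let $\lambda=p_1+\sigma\rho\ge0$. If $\lambda\ge2T$, then $\sigma=-1$ and $\lambda\le p_1$, so Claim 2 applies.

If $\lambda<2T$, consider the single vectors $(2Ta_j,2T)$ for $j\ge1$. Their widths run from $2T$ to $0$ in steps of $2T/K\le1$, so one of them has width within $1$ of $\lambda$. It is low because $\xi\ge2T$. ∎

**The matrix.** Fix a template $\mathcal T$ and an integer $\gamma\ge1$, and take the sign game of Theorem 4. Let $m=|I|$ and $\Gamma=4m\gamma$. Let $T$ be the smallest multiple of $2\Gamma$ with

$$T\ge m\Gamma\qquad\text{and}\qquad T\ge\Gamma\sum_{i\in I}\|u_i\|_1 .$$

Let $G$ be the list of Lemma 2 for $\Xi=2TX$.

The matrix $A_0$ has an upper part with one row per block, and a lower part with one row per coordinate of the sign game. Write $\mathbf e_k$ for the unit vector of block $I_k$. The columns are

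$$\Big(\frac{\lambda}{2m}\,\mathbf e_k,\ \frac{\kappa}{2T}\,u_i\Big)\qquad\text{for all } k,\ i\in I_k,\ (\lambda,\kappa)\in G,$$

together with one *anchor* column $\big(\frac{\Gamma}{2m}\mathbf e_k,\,0\big)$ for each block.

Consider a fractional vector $w$ and a binary vector $x$. On the copy of $G$ belonging to $i$, they define a fractional sum $p^i$ and a subset sum $q^i$. Let $w_k$ and $x_k$ be their entries on the $k$-th anchor. Row $k$ of the upper part of $A_0(x-w)$ is

$$\frac1{2m}\Big[\Gamma(x_k-w_k)+\sum_{i\in I_k}(q^i_1-p^i_1)\Big], \tag{3}$$

and the lower part is

$$\sum_{i\in I}\frac{q^i_2-p^i_2}{2T}\,u_i . \tag{4}$$

**Lemma 3.** *If $\operatorname{val}(\mathcal T)\le1$, then $\operatorname{lindisc}_1(A_0)\le4$.*

*Proof.* Fix $w$. For each $p^i$, Lemma 2 provides signs $s_i$ and $\sigma_i$. Let $z\in[0,X]^I$ be the response to $s$ from Theorem 4, and put $\xi_i=2Tz_i\in[0,\Xi]$. We choose $x$ block by block.

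In block $I_k$, pick $i^*$ with $z_{i^*}\ge1$, and let $\tau=-\sigma_{i^*}$. Set $x_k=1$ if $\tau=+1$, and $x_k=0$ otherwise. For every other $i\in I_k$, choose $q^i$ by Lemma 2(a) with $\xi_i$ and $\tau$.

Let $\Delta$ be the bracket in (3) without the term of $i^*$. Then

$$-2(|I_k|-1)\ \le\ \tau\Delta\ \le\ |I_k|\,\Gamma\ \le\ T .$$

Since $\xi_{i^*}\ge2T$, we can choose $q^{i^*}$ by Lemma 2(b) with $\rho=\max\{0,\tau\Delta\}$. Its term is within $2$ of $-\tau\rho$. The whole bracket therefore has absolute value at most

$$|\tau\Delta-\rho|+2\le2|I_k| .$$

Summing over the blocks, the upper part has $\ell_1$ norm at most $1$.

For every $i$, we have $|q^i_2-p^i_2-2Ts_iz_i|\le\Gamma$. Hence the $\ell_1$ norm of (4) is at most

$$\Big\|\sum_i s_iz_iu_i\Big\|_1+\frac{\Gamma}{2T}\sum_i\|u_i\|_1\le2+\frac12 .$$

The total is less than $4$. ∎

**Lemma 4.** *If $\operatorname{val}(\mathcal T)>2\gamma$, then $\operatorname{lindisc}_\infty(A_0)>\gamma/2$.*

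*Proof.* Take $s$ from statement 2 of Theorem 4. On the copy of $G$ belonging to $i$, set all entries of $w$ to $0$ if $s_i=+1$, and to $1$ if $s_i=-1$. Set $w_k=1/2$ on every anchor.

Let $x$ be binary. Then $q^i-p^i=s_i(\lambda_i,\kappa_i)$, where $(\lambda_i,\kappa_i)$ is the sum of those vectors of the $i$-th copy on which $x$ and $w$ differ. Put $z_i=\kappa_i/T\ge0$.

If $z$ is valid, then (4) is half of its outcome, and so has $\ell_\infty$ norm greater than $\gamma/2$.

Otherwise, some block $I_k$ has $\kappa_i<T$ for all its indices. By statement 1 of Lemma 2, the corresponding $\lambda_i$ are multiples of $\Gamma$. The anchor contributes $\pm\Gamma/2$ to the bracket in (3). Row $k$ thus has absolute value at least $\Gamma/(4m)=\gamma$. ∎

Finally, let $\nu$ be the number of columns of $A_0$, and append the rows of $\frac1\nu$ times the identity matrix. This gives full column rank. It increases $\operatorname{lindisc}_1$ by at most $1$ and does not decrease $\operatorname{lindisc}_\infty$.

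All entries have a common denominator $Q$ that is polynomially bounded. Multiply the matrix by $Q$, call the result $A$, and put $r=5Q$. Lemmas 3 and 4 give

$$
\begin{aligned}
\operatorname{val}(\mathcal T)\le1\ &\Longrightarrow\ \operatorname{lindisc}_1(A)\le r,\\
\operatorname{val}(\mathcal T)>2\gamma\ &\Longrightarrow\ \operatorname{lindisc}_\infty(A)>\tfrac{\gamma}{10}\,r .
\end{aligned}
\tag{5}
$$

Both the size of $A$ and the time to construct it are polynomial in $|\mathcal T|$ and $\gamma$.

*Proof of Theorem 5.* Fix a rational $\delta\in(0,\varepsilon)$, and let

$$\gamma(n)=2^{\lceil\lceil\log n\rceil^{1-\delta}\rceil}.$$

By Theorem 1, applied with $\delta/2$, Min-Union is hard with gap $4\gamma(n)$. Given a formula $\forall Y_1\exists Y_2\,\varphi$ of length $n$, apply Theorem 3 and then the construction leading to (5). This takes polynomial time, and $N\le n^d$ for a constant $d$.

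If the formula is true, then $\operatorname{lindisc}_1(A)\le r$. Otherwise, $\operatorname{lindisc}_\infty(A)>\gamma(n)r/10$. By padding, we may assume that $n$ is large enough that

$$\frac{\gamma(n)}{10}\ \ge\ C\cdot2^{(d\log n)^{1-\varepsilon}}\ \ge\ C\cdot2^{(\log N)^{1-\varepsilon}} .$$

This proves the theorem. ∎

**Corollary 1.** *Let $p\in[1,\infty]$ and $1\le\gamma(N)=O\big(2^{(\log N)^{1-\varepsilon}}\big)$ for some $\varepsilon\in(0,1)$.*

1. *The problem $\gamma$-LinDisc$_p$ is $\Pi_2^p$-hard. It is $\Pi_2^p$-complete if $p=\infty$, or if $p$ is rational and $\gamma\ge3$.*
2. *Unless the polynomial hierarchy collapses, it lies in none of $\mathsf{AM}$, $\mathsf{coAM}$, and $\mathsf P^{\mathsf{NP}}$.*

*Proof.* Hardness follows from Theorem 5 and (1). Containment follows from [12] and Theorem 2.

Membership in AM or coAM would give $\Pi_2^p\subseteq\mathsf{AM}$ or $\Sigma_2^p\subseteq\mathsf{AM}$, respectively. In both cases $\mathsf{coNP}\subseteq\mathsf{AM}$, which collapses the hierarchy [4]. Membership in $\mathsf P^{\mathsf{NP}}$ would give $\Pi_2^p\subseteq\Sigma_2^p$. ∎

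If we only ask for hardness at the first level, the same construction gives a polynomial factor, without any PCP.

**Corollary 2.** *There is a constant $c>0$ such that $N^c$-LinDisc$_p$ is coNP-hard for every $p\in[1,\infty]$.*

*Proof.* Let $\psi$ be a CNF formula of sufficiently large length $n$, and put $\gamma=n$. Take the template over the variables of $\psi$ with $t=1$ and a single option, which always contains all of $2\gamma+1$ elements.

Lemma 1 yields a template of value at most $1$ if $\psi$ is unsatisfiable, and greater than $2\gamma$ otherwise. Now (5) gives the gap $n/10$, with $N$ polynomial in $n$. ∎

## 8 Conclusion

We showed that approximating linear discrepancy remains $\Pi_2^p$-complete up to almost polynomial factors, and that the hardness holds in every $\ell_p$ norm. This answers the question of Manurangsi [14]. Unless the polynomial hierarchy collapses, it also excludes the Arthur–Merlin protocol discussed in [2, 14], and so separates linear discrepancy from the covering radius.

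We do not obtain $\Pi_2^p$-hardness within a polynomial factor. By Theorem 3 and (5), it would follow from NP-hardness of Min-Union with a polynomial gap. Our gadget also needs entries that are much larger than the threshold $r$. We do not know whether similar hardness holds for incidence matrices of set systems.

## References

1. M. Alekhnovich, S. Buss, S. Moran, T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. *J. Symbolic Logic* 66 (2001).
2. H. Bennett, P. Ly. Hardness of the binary covering radius problem in large $\ell_p$ norms. *APPROX/RANDOM* (2026). arXiv:2603.03219.
3. T. Böhnlein, O. Schaudt, J. Schauer. Stackelberg packing games. *Theoretical Computer Science* 943 (2023).
4. R. Boppana, J. Håstad, S. Zachos. Does co-NP have short interactive proofs? *Information Processing Letters* 25 (1987).
5. M. Charikar, A. Newman, A. Nikolov. Tight hardness results for minimizing discrepancy. *SODA* (2011).
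6. I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: Toward a polynomially-small error-probability. *Computational Complexity* 20 (2011).
7. I. Dinur, S. Safra. On the hardness of approximating label-cover. *Information Processing Letters* 89 (2004).
8. C. Grüne, D. Henke, E. Rotenberg, L. Wulf. The complexity of Stackelberg pricing games. arXiv preprint (November 2025).
9. V. Guruswami, D. Micciancio, O. Regev. The complexity of the covering radius problem. *Computational Complexity* 14 (2005).
10. I. Haviv, O. Regev. Hardness of the covering radius problem on lattices. *Chicago J. Theoretical Computer Science* (2012).
11. R. Hoberg, T. Rothvoss. A logarithmic additive integrality gap for bin packing. *SODA* (2017).
12. L. Li, A. Nikolov. On the computational complexity of linear discrepancy. *ESA* (2020). arXiv:2008.00044.
13. L. Lovász, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. *European J. Combinatorics* 7 (1986).
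14. P. Manurangsi. Linear discrepancy is $\Pi_2$-hard to approximate. *Information Processing Letters* (2021). arXiv:2107.01235.
15. J. Matoušek, A. Nikolov, K. Talwar. Factorization norms and hereditary discrepancy. *International Mathematics Research Notices* (2020).
16. L. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3 (1976).
17. G. Tseitin. On the complexity of derivation in propositional calculus. *Studies in Constructive Mathematics and Mathematical Logic, Part II* (1968).
18. F. Vallentin. The complexity of computing the covering radius of a Euclidean lattice. arXiv:2609.35027 (2026).
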